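\documentclass{amsart}
\usepackage{amssymb,a4wide,enumerate,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
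\DeclareMathOperator{\rad}{rad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Monodromy and irreducibility without polarization]{Monodromy and irreducibility at every prime for automorphic Galois representations without polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a totally real field and $\pi$ a regular algebraic cuspidal automorphic representation of $\GL_n(\A_K)$, not assumed polarized, with compatible system $\{\rho_{\pi,\lambda}\}_\lambda$ and algebraic monodromy groups $\bG_\lambda$. We prove that
\begin{itemize}
\item $\bG^\circ_{\lambda,\C}\subset\GL_{n,\C}$ does not depend on $\lambda$, and
\item $\rho_{\pi,\lambda}$ is irreducible at every $\lambda$,
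\end{itemize}
in two situations. In the first, $n$ is odd and $\rho_{\pi,\lambda}$ is Lie-irreducible for a set of primes of positive density; the Lie type is unrestricted. In the second, $n$ is arbitrary and a single $\bG_{\lambda_0}$ is connected and irreducible, with tensor factors that are spin representations of type $B$ or representations of type $A$ other than $(\SO_6,\std)$. The second result holds for all regular weakly compatible systems of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real field. A regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_K)$ gives rise to a compatible system
\[
\{\rho_{\pi,\lambda}:\Gal_K\to\GL_n(\overline E_\lambda)\}_\lambda
\]
of semisimple representations over a number field $E$ \cite{HLTT16,Sch15}. Write $\bG_\lambda$ for the Zariski closure of the image of $\rho_{\pi,\lambda}$. One expects that each $\rho_{\pi,\lambda}$ is irreducible and that $\bG_\lambda$ does not depend on $\lambda$.

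For polarized $\pi$, irreducibility is known for a set of primes of positive density \cite{PT15}, for almost all primes if $n\le6$ \cite{Hui23}, and for a set of density one if $4\nmid n$ or $n/4$ is prime \cite{FW25,Dai26}. Without polarization, see \cite{BH24} for $n=3$ and \cite{Sha26} for $n=4$. The starting point of this article is a theorem of Hui and Lee \cite[Theorems 1.1 and 1.3]{HL24}, which reaches \emph{every} prime in arbitrary dimension. They assume that some $\bG_{\lambda_0}$ is connected, irreducible and of type $A_1$, that it has at most one two-dimensional tensor factor unless $n=4$, and that $\pi$ is polarized. The last condition may be omitted if $K=\Q$ or $n$ is odd, because it is then a consequence of the others. Their theorem was partly extended to regular compatible systems in \cite{HL25}. Hui and Yu \cite[Theorem 1.9]{HY26} replaced type $A_1$ by type $A$ when $n$ is divisible by none of $4$, $6$, $9$. Spin representations are studied in \cite{Spin26}. Here we remove these numerical conditions, apart from one six-dimensional factor, and go beyond type $A$.

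We call $\rho_{\pi,\lambda}$ \emph{Lie-irreducible} if $\bG_\lambda^\circ$ acts irreducibly. The tautological representation of $\bG_\lambda^{\der}=[\bG_\lambda^\circ,\bG_\lambda^\circ]$ is then an exterior tensor product of irreducible representations of almost simple groups. Following \cite{HL24}, we call these its \emph{basic factors}. We count $C_2$ as $B_2$. A set of primes $\lambda$ has \emph{positive density} if the set of their residue characteristics has positive upper Dirichlet density.

\begin{theorem}\label{main}
Let $K$ be totally real and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A_K)$. Suppose that a prime $\lambda_0$ satisfies the following conditions.
\begin{enumerate}[\normalfont(a)]
\item $\rho_{\pi,\lambda_0}$ is Lie-irreducible.
\item Every complex conjugation maps into $\Gm\bG_{\lambda_0}^\circ$. (This holds if $\bG_{\lambda_0}$ is connected.)
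\item Every basic factor is of type $A$, $B$ or $G_2$, and none is $(\SO_6,\std)$.
\item If a basic factor is of type $G_2$ or is $(\SO_{2m+1},\std)$ with $m\ge3$, then {\normalfont(a)} holds for a set of primes of positive density.
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item After embedding each $\overline E_\lambda$ in $\C$, the groups $\bG^\circ_{\lambda,\C}$ are all conjugate in $\GL_{n,\C}$.
\item $\rho_{\pi,\lambda}$ is irreducible for every $\lambda$.
\item $\rho_{\pi,\lambda}$ is residually irreducible for all $\lambda$ above a set of rational primes of density one, and for almost all $\lambda$ if $\bG_{\lambda_0}$ is of type $A$.
\end{enumerate}
\end{theorem}

Conditions (c) and (d) are empty in type $A_1$. So the theorem of Hui and Lee holds with no condition on the tensor factors and with no polarization, for all $K$ and $n$. In odd dimension no assumption on the Lie type is needed.

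\begin{corollary}\label{odd}
Let $K$ be totally real, let $n$ be odd, and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A_K)$.
\begin{enumerate}[\normalfont(1)]
\item If $\rho_{\pi,\lambda}$ is Lie-irreducible for a set of primes of positive density, then Theorem~\ref{main}{\normalfont(i)--(iii)} hold.
\item If $n$ is prime and one $\rho_{\pi,\lambda_0}$ is irreducible, then Theorem~\ref{main}{\normalfont(i),(ii)} hold.
\end{enumerate}
\end{corollary}

The system need not be automorphic.

\begin{theorem}\label{general}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple regular weakly compatible system of a totally real field that satisfies Theorem~\ref{main}{\normalfont(a)--(d)}. Then {\normalfont(i)} and {\normalfont(ii)} hold for it. So does {\normalfont(iii)} if the system is strictly compatible.
\end{theorem}

This contains \cite[Theorem 1.9]{HY26}. As in \cite{HL24}, we use potential automorphy at one large prime to produce auxiliary compatible systems whose weights detect the roots of $\bG_\lambda$. Ours are orthogonal of arbitrary rank. To use them we need the following statement at all primes, including those where no hypothesis on the residual representation is available.

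\begin{theorem}\label{orth}
Let $N\ge3$ be odd and let $\{r_\lambda\}_\lambda$ be attached to a regular algebraic polarized cuspidal automorphic representation of $\GL_N$ over a totally real field. Suppose that the algebraic monodromy group of some $r_{\lambda_1}$ is $\SO_N$, or is $G_2$ with $N=7$. Then every $r_\lambda$ is Lie-irreducible.
\end{theorem}

To prove this, we place a reducible $r_\lambda$ in a family by adding Taylor--Wiles primes. A unitary Shimura variety provides a self-dual lattice in the family, and this forces the whole family to split. One summand can then be twisted continuously, which ends in an automorphic form that cannot exist. We use patching near a point of characteristic zero, as in Pan \cite{Pan22} and Newton--Thorne \cite{NT23}, the ultraprimes of Sweeting \cite{Swe20}, and the generalized matrix algebras of Bella\"iche--Chenevier \cite{BC09}.

\begin{remark}
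We do not prove the irreducibility conjecture for all $\pi$. Hypothesis (a) remains, as in \cite{HL24}. The main reason for (c) and (d) is that a self-dual factor of even dimension may have the sign to which Theorem~\ref{potaut} does not apply.
\end{remark}

Section~\ref{prelim} collects the results that we quote on compatible systems and formal characters. Section~\ref{families} constructs the families, and Section~\ref{pforth} proves Theorem~\ref{orth}. The other results are deduced from it in Section~\ref{pfmain}, which can be read directly after Section~\ref{prelim}.

\section{Preliminaries}\label{prelim}

\subsection{Compatible systems}
A family $\{\rho_\lambda:\Gal_K\to\GL_n(\overline E_\lambda)\}_\lambda$ is \emph{compatible} if, for $v$ outside a finite set and prime to $\lambda$, it is unramified at $v$ with Frobenius polynomial in $E[X]$ independent of $\lambda$. It is \emph{weakly compatible} if moreover $\rho_\lambda$ is de Rham at the places above the residue characteristic $\ell$ of $\lambda$, crystalline there for almost all $\ell$, with labelled Hodge--Tate weights independent of $\lambda$. It is \emph{regular} if for each label these weights are distinct. It is \emph{strictly compatible} if in addition its Weil--Deligne representations away from $\ell$ are independent of $\lambda$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. After enlarging $E$, a semisimple compatible system takes values in the groups $\GL_n(E_\lambda)$ \cite[Theorem 1.3]{BH26}.

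\subsection{Automorphic Galois representations}

\begin{theorem}\label{aut}
Let $\pi$ be regular algebraic and cuspidal on $\GL_n$ over a totally real field.
\begin{enumerate}[\normalfont(i)]
\item \cite{Var24,AHTW26} Each $\rho_{\pi,\lambda}$ is de Rham, with the distinct Hodge--Tate weights prescribed by $\pi_\infty$. It satisfies local-global compatibility up to semisimplification at all finite places.
\item \cite{CLH16} If $n$ is odd, every complex conjugation has trace $\pm1$.
\item \cite[Theorem 1.7]{PT15} If $\pi$ is polarized, $\rho_{\pi,\lambda}$ is irreducible for a set of primes of positive density.
\end{enumerate}
\end{theorem}

An unramified component $\pi_v$ is generic, so its parameter supports no nonzero monodromy operator. Hence (i) shows that $\{\rho_{\pi,\lambda}\}_\lambda$ is regular and weakly compatible.

\begin{theorem}[{\cite[Theorem C, Lemma 1.4.3, Theorem 5.5.1]{BLGGT14}}]\label{potaut}
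Let $K$ be totally real, let $\ell\ge2(N+1)$ be unramified in $K$, and let $\phi:\Gal_K\to\SO_N(\overline\Q_\ell)$ be unramified almost everywhere. Suppose that $\phi$ is crystalline above $\ell$, with distinct Hodge--Tate weights in an interval of length $\ell-2$, and that $\overline\phi|_{\Gal_{K(\zeta_\ell)}}$ is irreducible. Then $\phi$ belongs to a compatible system of $K$. Over some finite totally real extension, this system is attached to a regular algebraic polarized cuspidal automorphic representation.
\end{theorem}

\subsection{Formal characters}
The \emph{formal character} of a reductive subgroup of $\GL_{n,\C}$ is the conjugacy class of a maximal torus.

\begin{proposition}\label{roots}
Let $\bT$ be a maximal torus of a connected semisimple subgroup of $\GL_{n,\C}$. Let $G$ range over the connected semisimple subgroups with maximal torus $\bT$, and let $\Phi_G$ be the set of roots of $G$.
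\begin{enumerate}[\normalfont(i)]
\item \cite{Yu16}, \cite[Propositions 2.7 and 2.9]{HY26} The union $\Psi$ of the $\Phi_G$ is a root system, possibly non-reduced, whose Weyl group preserves the weights of $\C^n$. If $G$ is irreducible, then $\Phi_G$ contains the shortest roots of every component of $\Psi$.
\item \cite{Hui18}, \cite[Proposition 2.8]{HY26} $\Phi_G$ determines $G$ up to conjugacy in $\GL_{n,\C}$.
\item \cite[Theorem 4]{LP90} An irreducible $G$ with the formal character of $\SO_{2k+1}\subset\GL_{2k+1}$ or of $G_2\subset\GL_7$ is conjugate to that group.
\end{enumerate}
\end{proposition}

By Sen's theorem, a maximal torus of the monodromy group of a regular representation has distinct weights. The nontrivial irreducible representations of simple Lie algebras with distinct weights are the following \cite[Theorem 4.6.3]{How95}:
\begin{equation}\label{howe}
\begin{gathered}
A_m:\ \mathrm{Sym}^k,\ (\mathrm{Sym}^k)^\vee,\ \textstyle\bigwedge^k;\qquad B_m:\ \std,\ \text{spin};\qquad C_m:\ \std;\qquad D_m:\ \std,\ \text{half-spin};\\
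C_3,\ G_2,\ E_6,\ E_7:\ \text{dimensions } 14,\ 7,\ 27,\ 56.
\end{gathered}
\end{equation}
The $14$-dimensional one has weights $\pm e_1\pm e_2\pm e_3$ and $\pm e_i$.

\subsection{$\lambda$-independence and large image}

\begin{theorem}[{\cite{Ser81}, \cite[Theorem 3.19, Remark 3.22]{Hui13}}]\label{serre}
For a semisimple compatible system, the kernel of $\Gal_K\to\bG_\lambda/\bG_\lambda^\circ$ is independent of $\lambda$. So is the conjugacy class of the pair formed by a maximal torus of $\bG_\lambda^\circ$ and its intersection with $\bG_\lambda^{\der}$.
\end{theorem}

For a direct sum of systems, the conjugation of the maximal tori can be taken to respect the summands. This follows from Serre's argument applied to the tuple of characteristic polynomials.

\begin{lemma}\label{larsen}
Given a semisimple compatible system and a bound, there is a set of primes $\ell$ of density one with the following property. Let $\lambda\mid\ell$, and let $\phi$ be an algebraic representation of $\bG_\lambda$ that is irreducible on $\bG_\lambda^{\der}$, with highest weight within the bound. Then $\phi\circ\rho_\lambda$ is residually irreducible on $\Gal_{K(\zeta_\ell)}$.
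\end{lemma}

\begin{proof}
Restrict scalars from $E$ to $\Q$ and pass to an open subgroup with connected monodromy. By \cite[Theorem 3.17]{Lar95}, for $\ell$ in a set of density one the Galois image determines a hyperspecial subgroup $\mathcal G(\Z_\ell)$ of the simply connected cover of the derived group. For large $\ell$ this group is perfect, so it maps into the commutator subgroup of the Galois image. For large $\ell$ the reduction of $\phi$ is an irreducible restricted representation of $\mathcal G$. By Steinberg's theorem it is irreducible on $\mathcal G(\mathbb F_\ell)$.
\end{proof}

\section{Taylor--Wiles families}\label{families}

\subsection{The setting}
In this section and the next, $\{r_\lambda\}_\lambda$ is as in Theorem~\ref{orth}. Fix $\lambda\mid p$ and put $r=r_\lambda$. By Theorem~\ref{serre}, the monodromy group $\bG$ of $r$ is connected and semisimple, with the formal character of $\SO_N$ or $G_2$. So the constituents of $r$ remain irreducible and pairwise non-isomorphic on open subgroups, and it suffices to show that $r$ is irreducible.

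\begin{lemma}\label{shape}
Either all constituents of $r$ are self-dual, or $N=7$ and $r=\varrho\oplus\varrho^\vee\oplus1$ with $\dim\varrho=3$.
\end{lemma}

\begin{proof}
The weights of each constituent sum to zero. A subset of $\{0,\pm e_1,\dots,\pm e_m\}$ with sum zero is symmetric. For $G_2$ the nonzero weights form a hexagon, whose only non-symmetric subsets with sum zero are two triangles. A triangle cannot share a constituent with the weight $0$, since irreducible $4$-dimensional representations in rank at most $2$ are self-dual.
\end{proof}

By soluble base change we pass to an imaginary CM field $F$ that contains an imaginary quadratic field, with $F/F^+$ unramified at all finite places and $d=[F^+:\Q]$ even and greater than $49$. We arrange that the places above $p$ and the places of ramification of the system split in $F/F^+$. We may also assume:
\begin{equation}\label{class}
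\text{some $a\in F^\times$ generates the $p$th power of an ideal, and $a/a^c$ is not a $p$th power in $F(\mu_{p^\infty})$.}
\end{equation}
Indeed, take a prime $l\equiv1\pmod{2p}$ that splits completely in the Hilbert class field of $F$, and let $a$ generate a prime above $l$. Adjoin to $F$ the real subfield of degree $p$ of $\Q(\mu_l)$. This extension is ramified at all primes above $l$, while the Kummer extension of $a/a^c$ is ramified above exactly two of them. This gives \eqref{class}.

Over $F$ the system is attached to a conjugate self-dual cuspidal representation $\Pi$; it is cuspidal because $r_{\lambda_1}$ is Lie-irreducible. All Galois representations attached to $\GL_N$ are normalized to have weight zero. Sums of constituents of $r$ come from a totally real field, so for them self-duality and conjugate self-duality agree.

Fix a large finite set $S$ of places of $F^+$ that split in $F$, containing those just mentioned. Fix a large finite extension $L/\Q_p$, with ring of integers $\cO$, that contains $\mu_p$ and the eigenvalues of all elements of $r(\Gal_F)$.

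\subsection{Ultraprimes and Selmer groups}
Fix a non-principal ultrafilter $\fU$ on the positive integers $j$. Let $\Gamma\subset\Gamma^+$ be the absolute Galois groups of the ultrapowers of $F$ and $F^+$. A continuous homomorphism or cocycle on $\Gamma^+$ with finite target is a sequence of such maps on $\Gal_{F^+}$, up to equality for $\fU$-almost all $j$. An \emph{ultraprime} is a sequence of primes. The Chebotarev theorem, class field theory and the duality theorems for finite modules apply term by term; compare \cite{Swe20}. Our modules will be ramified at finitely many ultraprimes and residually unipotent over a fixed number field. They therefore factor through topologically finitely generated quotients, and the usual passage from finite to $p$-adic coefficients is valid.

Put $\Gamma_\infty=\Gamma\cap\ker\epsilon$. Call $\sigma\in\Gamma$ \emph{regular} if no ratio of two of the $N$ eigenvalues of $r(\sigma)$ is a root of unity. As $L$ has finitely many roots of unity, this is a nonempty Zariski open condition in $\bG$. Since $\bG$ is connected and semisimple, open subgroups of $\Gamma_\infty$ have Zariski dense image in $\bG$, and $\epsilon(\ker r)$ is infinite. In particular the regular elements are dense in $\Gamma_\infty$.

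A \emph{Taylor--Wiles prime} is an ultraprime $w=(w_j)$ of $F$, with $w_j$ split over $F^+$ and of norm $1$ modulo $p^j$, whose Frobenius $\sigma_w$ is regular. In any given countable family of finite quotients of $\Gamma$, every regular element of $\Gamma_\infty$ is such a $\sigma_w$. For each $w$ we fix an ordering of the eigenvalues of $r(\sigma_w)$ and a generator $\tau_w$ of the pro-$p$ tame inertia. The latter gives a logarithm $\log_w:F^\times\to\Z_p$. The letter $Q$ denotes a finite set of Taylor--Wiles primes lying over distinct ultraprimes of $F^+$. ``For large $Q$'' means for all $Q$ that contain a suitable finite set.

A finite-dimensional continuous representation $W$ of $\Gamma^+$ over $L$ is \emph{admissible} if:
\begin{itemize}
\item its constituents over $\Gamma$ occur in $r\otimes r^\vee$;
\item it is de Rham above $p$ and unramified outside $S\cup Q$;
\item at each $w\in Q$ it is the sum of a trivial module and a module with no trivial constituent.
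\end{itemize}
The second summand at $w$ has no local cohomology, since $\epsilon$ is trivial at $w$. Let $\Sel(W)\subset H^1(\Gamma^+,W)$ consist of the classes that are de Rham above $p$ and unramified at every ultraprime outside $S$. Let $\Sel^*(W)\subset H^1(\Gamma^+,W^\vee(1))$ be defined by the orthogonal conditions. For a representation of $\Gamma$ these symbols refer to its induction. Put
\[
\chi(W)=\sum_{\tau:F^+\to\overline\Q_p}\#\{\text{negative $\tau$-Hodge--Tate weights of }W\}-\sum_{v\mid\infty}\dim W^{c_v}.
\]

A \emph{curve} in a complete local $L$-algebra $R$ is a local homomorphism $R\to A=L'[[s]]$, with $L'/L$ finite, that does not kill the maximal ideal. We write $\cK=L'((s))$. Curves are Zariski dense in every irreducible closed subset of positive dimension. If $W$ is a representation over $\cK$ with a stable $A$-lattice $W^\circ$ whose quotients $W^\circ/s^k$ are admissible, put $\Sel(W)=(\varprojlim\Sel(W^\circ/s^k))[1/s]$. Define $\Sel^*(W)$ likewise from the dual lattice, and put $\chi(W)=\chi(W^\circ/s)$.

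\begin{lemma}\label{selmer}
\begin{enumerate}[\normalfont(i)]
\item Over $L$ or $\cK$ we have $\dim\Sel(W)-\dim\Sel^*(W)=\dim W^{\Gamma^+}+\chi(W)$.
\item Let $W$ be finite free over a complete Noetherian local $L$-algebra $(R,\fm)$, with admissible quotients $W/\fm^k$ and with $(W/\fm)^{\Gamma^+}=0$. There are finite $R$-modules $\cS,\cS^*$ such that, for $M$ of finite length,
\[
\Sel(W\otimes M)=\Hom(\cS,M),\qquad \Sel^*(W\otimes M^\vee)=\Hom(\cS^*,M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Weil--Deligne representations of $r$ are pure of weight zero \cite{Car12,Car14}. So at $v\in S$ an admissible $W$ has $H^2=0$, and $H^1_f=H^1_g$ if $v\mid p$, and $H^1_f=H^1$ otherwise. Also $W^\vee(1)$ has no invariants. Thus (i) over $L$ is the limit of the Greenberg--Wiles formula.

Exact sequences of de Rham representations split over $B_{\mathrm{dR}}$, so de Rham cocycles form a left exact functor. Its dimension $\dim W+\dim D_{\mathrm{dR}}(W)/\mathrm{Fil}^0$ is additive, so it is exact. Hence $H^1_g$ is right exact, as is $H^1$ at the other places of $S$. The orthogonal conditions can therefore be tested in a larger module. The conditions at $w\in Q$ only concern the trivial summand. It follows that Selmer cocycles and dual Selmer cocycles are left exact functors of the coefficients. By Matlis duality both are of the form $\Hom(\mathcal Z,-)$ with $\mathcal Z$ finite. In the absence of invariants the same holds for classes, which is (ii). Comparing the growth in $k$ of the two spaces of cocycles for $W^\circ/s^k$ gives (i) over $\cK$.
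\end{proof}

\subsection{Unitary groups}
Let $G_0$ and $G_1$ be unitary groups in $N$ variables for $F/F^+$, where $G_0$ is definite and $G_1$ has signature $(N-1,1)$ at one real place and is definite at the others. They are quasi-split at all finite places, and we identify their finite adelic points. Fix a neat level $U$, hyperspecial outside $S$ and of principal congruence type at $S$, with $\Pi_S^{U}\neq0$. Let $\xi$ be the algebraic coefficient system, with an $\cO$-lattice, that corresponds to $\Pi_\infty$. We use the following known facts.

\begin{enumerate}
\item[(U1)] A system of Hecke eigenvalues for these groups, unramified at the inert places, has an isobaric base change $\Pi'$ \cite{Lab11}. Its Galois representation $r(\Pi')$ is potentially semistable with the Hodge--Tate weights of $r$. It satisfies local-global compatibility up to semisimplification at split places \cite{Car12,Car14}. For every complex conjugation $c$, it is conjugate self-dual for a symmetric pairing \cite{BC11}.
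\item[(U2)] Suppose that $\Pi'$ is \emph{generic}, that is, a sum of distinct conjugate self-dual cuspidal representations. Its \emph{type} is the resulting partition of the infinitesimal character. Then $\Pi'$ contributes only to the middle degree. The contribution is the space of fixed vectors of its components at split places, repeated a number of times that depends only on the group, the levels at inert places and the type. For cuspidal $\Pi'$ this number is $1$ for a definite group. It is $N$ for $G_1$, with $N$ distinct Hodge types. The same statements hold for products of definite unitary groups that are quasi-split at finite places.
\item[(U3)] On the Shimura variety of $G_1$, Frobenius at a good prime of degree one satisfies the Hecke polynomial. This is an identity of finite correspondences on the special fibre \cite{HT01,Wed00}; see \cite{RSZ20} for the integral models. So it holds on cohomology with torsion coefficients. We twist the cohomology by $(N-1)/2$ and choose the Shimura datum so that this polynomial is the Frobenius polynomial of $r(\Pi')$.
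\item[(U4)] The complex conjugate of this Shimura variety is isomorphic to it, equivariantly for the conjugation $g\mapsto\bar g$ of $G_1$ \cite{MS81}. Up to a translation, $\bar g={}^tg^{-1}$ at split places.
\end{enumerate}

Statement (U2) is Matsushima's formula together with Arthur's multiplicity formula for generic parameters \cite{Mok15}, \cite[Theorem 1.7.1]{KMSW14}. Every finite place is split or unramified here, so the signs in that formula depend only on the type. The hypotheses originally attached to these results have been removed by \cite{AGIKMS24,HD26}.

\subsection{Patching}
Let $U_1(Q_j)\subset U_0(Q_j)\subset U$ be the usual levels. Thus $U_0(Q_j)$ is Iwahori at the primes $w_j$, and $\Delta_j=U_0(Q_j)/U_1(Q_j)$ is the maximal $p$-quotient of the product of the finite diagonal tori. Put
\[
\Lambda^\circ=\cO[[\Z_p^{N|Q|}]],\qquad \Lambda=\Lambda_Q=L[[y_{w,i}:w\in Q,\ 1\le i\le N]].
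\]
Then $\Lambda^\circ$ surjects onto each $\cO[\Delta_j]$. The ring $(\Lambda,\fm)$ is the completion of $\Lambda^\circ[1/p]$ at the augmentation ideal, and the $y_{w,i}$ are the logarithms of the group generators.

Let $\TT$ be the ultraproduct of the $\cO[\Delta_j]$-algebras generated by the spherical Hecke operators at split places outside $S\cup Q_j$ and the operators of the diagonal tori at $Q_j$. We regard the latter as characters $\chi_{w,i}$ of the local Weil groups, normalized so that the semisimplification of $r(\Pi')$ at $w$ is $\bigoplus_i\chi_{w,i}$. Then $\chi_{w,i}(\tau_w)=\exp y_{w,i}$.

Let $C^0_j$ and $C^1_j$ be the perfect complexes of $\cO[\Delta_j]$-modules that compute the cohomology of $\xi$ at level $U_1(Q_j)$ for $G_0$ and $G_1$. We also use modules $C_j^{\mathbf t}$, one for each non-cuspidal type $\mathbf t$ with blocks of sizes $N_1,\dots,N_k$. Take the forms of weight $\mathbf t$ on a product of definite groups $\mathrm U(N_i)$ that are quasi-split at finite places; these groups exist because $d$ is even. Twist by the fixed Hecke characters of the endoscopic embedding, induce parabolically to $\GL_N$ at the split places, and take $U_1(Q_j)$-invariants. This is a finite free $\cO[\Delta_j]$-module.

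\begin{lemma}\label{patch}
Let $(C_j)$ be one of these systems. There is a finite free $\Lambda$-module $\cH$ such that $\cH/\fm$ is the $\Pi$-part of the cohomology at level $U$. It has commuting actions of $\TT$, of the Hecke algebra at $S$ and, for $C^1$, of the ultrapower of $\Gal_F$. For every $k$ there is $e\in\TT[1/p]$, the same for all the systems, such that
\begin{equation}\label{trace}
\tr(h\mid\cH)\equiv\lim_\fU\tr(h_je_j\mid C_j)\pmod{\fm^k}\qquad(h\in\TT).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\Lambda/\fm^k$ and let $R^\circ$ be the image of $\Lambda^\circ$. Sequences of uniformly bounded complexes of finite free modules form a category, with morphisms
\[
H^0\Bigl(\bigl(\varprojlim_m{\prod}_\fU\Hom^\bullet(C_j,C'_j)\otimes R^\circ/p^m\bigr)[1/p]\Bigr).
\]
The complexes inside $H^0$ are flat over $R$ and compatible with base change. Endomorphisms have a trace in $R$.

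First let $R=L$, so that the level is $U_0(Q_j)$. The norms of the $w_j$ tend to $1$, so the Iwahori--Hecke algebras act in the limit through $L[(\Z^N\rtimes S_N)^Q]$. The idempotent $e_0$ of $S_N^Q$ cuts out the cohomology of level $U$. After inverting the discriminant $\delta$, which is central, this algebra is Azumaya and $e_0$ has rank one. Hence
\begin{equation}\label{azumaya}
\text{some power $\delta^b$ lies in the two-sided ideal generated by $e_0$.}
\end{equation}
Let $h_0$ be a fixed Hecke operator that projects the rational cohomology of level $U$ onto its $\Pi$-part. By \eqref{azumaya}, $\delta^bh_0$ factors through copies of that part. Since the $\sigma_w$ are regular, a scalar multiple of $\delta^bh_0$ is idempotent. Its image has one copy of the $\Pi$-part for each ordering of the eigenvalues. Multiplying by a polynomial in the torus operators selects our ordering. We obtain $\varphi\in\TT[1/p]$ acting as an idempotent with image $L^\nu[-D]$, where $D$ is the middle degree. Note that $D$ is even.

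For general $R$, the kernel of reduction on endomorphisms is nilpotent. So a universal polynomial $e$ in $\varphi$ is idempotent. By flatness and concentration in degree $D$, the two maps between $L^\nu[-D]$ and the image of $\varphi$ lift to maps $\iota,\kappa$ between $R^\nu[-D]$ and the image of $e$. We may assume $\kappa\iota=1$. Then $e-\iota\kappa$ is a nilpotent idempotent, hence zero. So the image of $e$ is $R^\nu[-D]$, which gives \eqref{trace}. Now let $k\to\infty$.
\end{proof}

The Hecke algebra at $S$ acts absolutely irreducibly on $\cH^0/\fm=\Pi_S^U$, so it generates $\End_\Lambda(\cH^0)$. Therefore $\TT$ acts on $\cH^0$ through a homomorphism
\[
z_Q:\TT\to\Lambda_Q .
\]
For $Q\subset Q'$, pullback followed by the idempotent gives a map $\cH^0_Q\to\cH^0_{Q'}\otimes\Lambda_Q$. It is an isomorphism modulo $\fm$, hence an isomorphism. So $z_{Q'}$ specializes to $z_Q$.

\subsection{The Galois representation of the family}
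Let $T_j$ be the local factor of the Hecke algebra of $C^0_j$ that corresponds to $\Pi$ and to our orderings, and let $M_j$ be the corresponding summand of $C_j^0$. Take the image of the group algebra of $\Gal_F$ over the spherical Hecke algebra in $\prod\End r(\Pi')$, and extend scalars to $T_j$. This is a Cayley--Hamilton algebra $\cE_j$ \cite{Che14}.

The image of $\Gal_F$ in $\cE_j^\times$ has a bounded number of topological generators. By the finiteness theorems for determinants and Cayley--Hamilton algebras \cite{Che14,WE18}, so has $T_j$ as an algebra, and so has $\cE_j$ as a $T_j$-module. Thus
\[
T=\varprojlim_k{\prod}_\fU T_j/\fm_{T_j}^k,\qquad \cE=\varprojlim_k{\prod}_\fU\cE_j/\fm_{T_j}^k
\]
are a complete Noetherian local $\Lambda^\circ$-algebra and a finite Cayley--Hamilton $T$-algebra spanned by $\Gamma$. The construction of $z_Q$ is term by term and has bounded image modulo each $\fm^k$, so it factors through $T$. We obtain a pseudocharacter $t=t_Q:\Gamma\to\Lambda$ that lifts $\tr r$.

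We use the structure theory of \cite[\S1.4]{BC09} for $\cE_\Lambda=\cE\otimes_T\Lambda$. A regular $\sigma$ has $N$ eigenprojectors $e_i(\sigma)\in\cE_\Lambda$, and $e_i(\sigma)\cE_\Lambda e_i(\sigma)=\Lambda e_i(\sigma)$. Fix one regular element, with projectors $e_i$, and let
\[
I_{ij}=t(e_i\cE_\Lambda e_j\cE_\Lambda)\subset\Lambda .
\]
At a prime $\mathfrak p$ of $\Lambda$, the absolutely irreducible constituents of $t$ correspond to the classes of the equivalence relation $I_{ij}\not\subset\mathfrak p$. Each class $P$ is a union of constituents of $r$; write $P^\vee$ for the dual union. The classes at $\mathfrak p=0$ are called \emph{blocks}. For $Q\subset Q'$, the ideal $I_{ij,Q'}$ maps onto $I_{ij,Q}$.

\begin{lemma}\label{local}
Suppose that $Q$ is not empty.
\begin{enumerate}[\normalfont(i)]
\item Every continuous $\cE$-module of finite dimension over $L$ is de Rham above $p$.
\item The decomposition group at $w\in Q$ maps to $\cE_\Lambda$ by $\sum_i\chi_{w,i}\,e_i(\sigma_w)$.
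\item For each complex conjugation $c$, the rule $g^*=cg^{-1}c$ defines an anti-involution of $\cE$. A conjugate self-dual constituent of $t$ at any prime has a symmetric pairing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The level at $p$ is fixed, so all $r(\Pi')$ become semistable over fixed local fields. A stable lattice modulo $p^k$ is an $\cE_j$-module for almost all $j$. It is therefore a quotient of a lattice in a semistable representation with bounded weights. By Liu's theorem \cite{Liu07}, a limit of such quotients is semistable.

(ii) In the limit the decomposition group is abelian, so it commutes with the $e_i(\sigma_w)$. Now use (U1).

(iii) The anti-involution comes from (U1). Let $*$ be the adjoint for a symmetric form. The entries of $b(x-x^*)b^*$ are linear combinations of the $2\times2$ minors of $b$. If $b$ is the adjugate of $X-\sigma_w$, these minors are divisible by $\det(X-\sigma_w)$. Put $X=\chi_{w,i}(\sigma_w)$ and pass to the limit. We get $u(x-x^*)u^*=0$ for all $x\in\cE_\Lambda$, where $u=e_i(\sigma_w)$. This identity fails for an idempotent of rank one and an alternating form.
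\end{proof}

\subsection{A self-dual lattice}

\begin{proposition}\label{square}
Let $f\in\Lambda$ be a prime element at which all constituents of $t$ are conjugate self-dual. If $f$ divides $I_{ij}$, then so does $f^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: Hecke eigenvalues on $\cH^1$.} At a fixed split place of norm $q$ outside $S$, let $\theta$ be the spherical operator $\prod_{i\ne i'}(\alpha_i-q\alpha_{i'})$ in the Satake parameters. It is nonzero on $\Pi$ and vanishes on all non-generic $\Pi'$. Let $\Theta_{\mathbf t}(h)$ be the sum of the traces of $\theta h$ on the $U_1(Q_j)$-fixed vectors of the generic $\Pi'$ of type $\mathbf t$.

By (U2), $\tr(\theta h\mid C^1_j)-N\tr(\theta h\mid C^0_j)$ is a combination of the $\Theta_{\mathbf t}(h)$ with $\mathbf t$ non-cuspidal. Also $\tr(\theta h\mid C_j^{\mathbf t})$ is $\Theta_{\mathbf t}(h)$ plus a combination of finer types. The coefficients do not depend on $j$. Inverting this triangular system gives integers $b_{\mathbf t}$ with
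\[
\tr(\theta h\mid C^1_j)-N\tr(\theta h\mid C^0_j)=\sum_{\mathbf t}b_{\mathbf t}\tr(\theta h\mid C^{\mathbf t}_j)\quad\text{in }\cO[\Delta_j].
\]
As $\Pi$ is cuspidal, strong multiplicity one gives $\cH^{\mathbf t}=0$. Since $\theta$ is invertible on $\cH^0\oplus\cH^1$, \eqref{trace} yields $\tr(h\mid\cH^1)=N\tr(h\mid\cH^0)$ for all $h\in\TT$. Hence $h-z_Q(h)$ is nilpotent on $\cH^1$.

\emph{Step 2: the Galois action.} Lift matrix units of $\End(\Pi_S^U)$ to the image of the Hecke algebra at $S$. This shows that $\cH^1$ is a sum of copies of one Galois module $H$, free of rank $N$.

Let $g=(g_j)$ be a sequence in $\Gal_F$. Approximate $g_j$ on $C^1_j/p^j$ and in $\cE_j/p^j$ by a Frobenius element. By (U3) and Step 1, every eigenvalue of $g$ on $H$ is a root of the characteristic polynomial of $g$ given by $t$.

By (U2) and the de Rham comparison theorem, $H/\fm$ has distinct Hodge--Tate weights at one embedding. So a dense subset of an open subgroup of $\Gal_F$ has distinct eigenvalues on $H/\fm$. On that subgroup, $H/\fm$ and $r$ thus have the same characteristic polynomials. If $g$ is regular, a power of $g$ lies in the subgroup, so each eigenvalue of $r(g)$ occurs exactly once on $H/\fm$. Hence $\tr(g\mid H)=t(g)$ for regular $g$. Since $\bG$ is connected, the regular elements are Zariski dense in the image modulo each $\fm^k$. So $H$ has trace $t$.

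\emph{Step 3: self-duality.} Poincar\'e duality and (U4) give a perfect pairing between the complexes of levels $U_1(Q_j)$ and ${}^tU_1(Q_j)$, up to a bounded power of $p$ coming from the lattice in $\xi$. It is $\cO[\Delta_j]$-bilinear. The adjoint of a Hecke operator is its transpose, and the adjoint of $g\in\Gal_F$ is $g^*$.

Compose with the Hecke operator $[{}^tU_1(Q_j)\,U_1(Q_j)]$, which commutes with $\Delta_j$ and with $\Gal_F$. This gives a $\Lambda$-bilinear pairing on $\cH^1$ for which $g$ and $g^*$ are adjoint. Modulo $\fm$, the operator is the longest element of $S_N^Q\subset L[(\Z^N\rtimes S_N)^Q]$ followed by translation to the opposite Iwahori level. It is therefore invertible and carries $\varphi$ to its transpose. So the pairing is perfect.

\emph{Step 4.} Let $\overline H$ be the fibre of $H$ at $(f)$. By Step 3 and the Krull--Schmidt theorem, $\overline H$ is conjugate self-dual. An irreducible submodule is conjugate self-dual, so it is also a quotient. It has multiplicity one, so it splits off. By induction $\overline H$ is semisimple. In a basis of $H$ adapted to the $e_i$, the $(i,j)$ and $(j,i)$ entries of every Galois element are therefore both divisible by $f$. Products of such entries generate $I_{ij}$.
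\end{proof}

\section{Proof of Theorem~\ref{orth}}\label{pforth}

For large $Q$ the blocks do not depend on $Q$. We first show that no block becomes reducible along a divisor. We deduce that the blocks are the constituents of $r$, and finally that there is only one.

\subsection{Two constraints on deformations}
Write $(w,i)\in P$ if the $i$th eigenvalue of $r(\sigma_w)$ belongs to a constituent in $P$.

\begin{lemma}\label{units}
For large $Q$ the following hold.
\begin{enumerate}[\normalfont(i)]
\item At every prime of $\Lambda$ of height at most one, all constituents of $t$ are conjugate self-dual.
\item Let $H$ be an $\cE_\Lambda$-module, finite free over $\Lambda$, whose trace is a block of $t$. Then the set $P$ of constituents of any direct summand of $H/\fm$ satisfies $P=P^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\ne P^\vee$. For a unit $u$ of $F^+$ consider the linear form
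\[
\sum_{w\in Q}\log_w(u)\Bigl(\sum_{(w,i)\in P}y_{w,i}-\sum_{(w,i)\in P^\vee}y_{w,i}\Bigr).
\]
Take two independent units. The Kummer map $\Gamma_\infty\to\Z_p^2$ has open image, so for large $Q$ their two forms are linearly independent.

Let $V$ be an $\cE_\Lambda$-module that is free over a curve or over $L[\varepsilon]$, and whose reduction has the constituents $P$. The logarithm of $\det V$ divided by its reduction is an additive character of $\Gamma$. It is de Rham, hence unramified, above $p$, and it is unramified at the other places of $S$. Lemma~\ref{local} gives its restriction to inertia at $w$ and $w^c$. By Artin reciprocity for $u$, both forms vanish on the base of $V$.

In (i), a constituent with $P\neq P^\vee$ would make both forms vanish on a dense set of curves in a closed set of codimension at most one. In (ii), the diagonal block of $H$ belonging to $P$ is a module over every tangent vector of $\Lambda$, so both forms would be zero.
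\end{proof}

Fix a curve in $\Lambda_Q$ at which the constituents $V_1,\dots,V_k$ of $t$ over $\cK$ are conjugate self-dual. An \emph{edge} is a non-split extension of $V_b$ by $V_a$, with $a\ne b$, whose class lies in $\Sel(\Hom(V_b,V_a))$. Suppose that $m\ge0$ edges are given, on distinct unordered pairs. Let $Q_1$ be a set of Taylor--Wiles primes disjoint from $Q$.

Call $y\in\cK^{N|Q_1|}$ \emph{realizable} if the $V_a$ and the edges have compatible deformations over $\cK[\varepsilon]$ with the following properties. They have lattices with de Rham quotients and are unramified outside $S\cup Q\cup Q_1$. The deformations of the $V_a$ are conjugate self-dual. The logarithms of their inertial eigenvalues are unchanged at $Q$, and are $\varepsilon y_{w,i}$ at $w\in Q_1$.

\begin{lemma}\label{rigid}
For a suitable $Q_1$, the realizable vectors lie in a subspace of codimension at least $m$. If $m=0$, they lie in a subspace of codimension at least $\sum_a\dim\Sel^*(\End V_a)$.
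\end{lemma}

\begin{proof}
Let $\fA$ be the image of $\cK[\Gamma]$ acting on the $V_a$, the edges and their conjugate duals. Then $\fA=\prod_a\End V_a\oplus J$. Here $J^2=0$, and $J$ is the sum over the edges of $\Hom(V_b,V_a)\oplus\Hom(V_a,V_b)$. Let $\Gamma$ act on $\fA$ by conjugation and $c$ by $-*$.

Each $V_a$ has distinct Hodge--Tate weights and a symmetric pairing, so $\chi(\End V_a)=0$. The module $J$ is induced from the $\Hom(V_b,V_a)$. These have no zero weight, and their weights at $\tau$ and $\tau c$ are opposite, so $\chi(J)=0$. Neither $J$ nor $\fA/J$ has $\Gamma^+$-invariants. By Lemma~\ref{selmer},
\[
\dim\Sel^*(\fA)=\dim\Sel(\fA)\ge\dim\Sel(J)\ge m .
\]

A realizable $y$ gives a homomorphism $\Gamma\to\fA[\varepsilon]^\times$. Averaging its class over $c$ gives a class in $H^1(\Gamma^+,\fA)$ that satisfies the Selmer conditions outside $Q_1$ and has residue $\sum_iy_{w,i}e_i(\sigma_w)$ at $w\in Q_1$. Up to nonzero normalizing constants, global reciprocity says that
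\[
\sum_{w\in Q_1}\sum_iy_{w,i}\langle x(\sigma_w),e_i(\sigma_w)\rangle=0\qquad\text{for all }x\in\Sel^*(\fA).
\]
It is enough to choose $Q_1$ so that these linear forms determine $x$. Since $\sigma$ is a combination of its projectors, it suffices to find, for each $x\ne0$, a regular $\sigma\in\Gamma_\infty$ with $\langle x(\sigma),\sigma\rangle\ne0$.

Let $\fA^\circ$ be the $A$-span of $\Gamma$ in $\fA$. We claim that the regular elements of $\Gamma_\infty$ span it. Their span $\mathfrak B$ is closed, so it is the span of $\Gamma_\infty$. Thus it is a subalgebra that surjects onto $\fA^\circ/\rad\fA^\circ$. Let $g\in\Gamma$, and let $\sigma\in\Gamma_\infty$ be regular. The systems of idempotents $e_i(\sigma)$ and $e_i(g\sigma g^{-1})$ lie in $\mathfrak B$, and they are conjugate by a unit $u$ of $\mathfrak B$. Then $u^{-1}g\in\bigoplus_iAe_i(\sigma)\subset\mathfrak B$, which proves the claim.

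Scale $x$ so that it is integral and has nonzero class $\bar x$ with values in $M=(\fA^\circ/s)^\vee(1)$. Suppose that $\langle x(\sigma),\sigma\rangle$ always vanishes. If $h\in\Gamma_\infty$ is trivial in $\fA^\circ/s$, then comparing $h\sigma$ with $\sigma$ and using the claim gives $\bar x(h)=0$.

Choose $g\in\ker r$ with $\epsilon(g)\ne1$. The group $\ker r$ is unipotent in $\fA^\circ/s$, so $g-1$ is invertible on $M$, and we may assume $\bar x(g)=0$. For $h\in\Gamma$ the cocycle relation gives
\[
\bar x([g,h])=(g-[g,h])\,\bar x(h).
\]
The operator $g-[g,h]$ is invertible, since its only eigenvalue is $\epsilon(g)-1$. A long enough iterated commutator $[g,[g,\dots,h]]$ lies in $\Gamma_\infty$ and is trivial in $\fA^\circ/s$. Hence $\bar x(h)=0$ for all $h\in\Gamma$, a contradiction.
\end{proof}

\subsection{Reducibility in codimension one}

\begin{proposition}\label{nodivisor}
For large $Q$, no prime element of $\Lambda$ divides an ideal $I_{ij}$ with $i,j$ in the same block.
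\end{proposition}

\begin{proof}
Let $D_{ij,Q}$ be the greatest common divisor of $I_{ij,Q}$, and let $D_Q$ be the product of the $D_{ij,Q}$ over pairs in a common block. Write $\ord$ for the order of vanishing at $\fm$. For $Q\subset Q'$, the image of $D_{ij,Q'}$ in $\Lambda_Q$ divides $D_{ij,Q}$. Among large $Q$, first make $\ord D_Q$ minimal. Then each $D_{ij,Q'}$ maps to a unit multiple of $D_{ij,Q}$, and its factors keep their orders. Subject to this, make the order of the squarefree part of $D_Q$ maximal. Then the squarefree part of $D_{Q'}$ also maps to that of $D_Q$. It suffices to show that $D_Q$ is a unit.

Suppose that a prime $f$ divides $D_Q$. Choose a curve in $f=0$ on which neither the other prime factors of $D_Q$ nor the ideals $D_{ij,Q}^{-1}I_{ij,Q}$ vanish. By Lemma~\ref{units}, its constituents $V_a$ are conjugate self-dual. Let $Q'=Q\cup Q_1$, and let $R$ be the localization of $\Lambda_{Q'}$ at the kernel of $\Lambda_{Q'}\to\Lambda_Q\to A$. By the choice of $Q$, exactly one prime factor $f'$ of $D_{Q'}$ is not a unit in $R$. For $i,j$ in one block, $I_{ij,Q'}R$ is generated by a power of $f'$, with the same exponent as $f$ has in $D_{ij,Q}$.

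In the generic representation of a block, the $e_i\cE_Re_j$ map to fractional ideals whose opposite products are these principal ideals. So they are invertible. After rescaling the basis, the image of $\cE_R$ consists of all block matrices whose $(a,b)$ block has entries in $f'^{\,n_{ab}}R$. Here
\[
n_{aa}=0,\qquad n_{ab}\le n_{aa'}+n_{a'b},\qquad n_{ab}+n_{ba}\ge2\quad(a\ne b),
\]
the last inequality by Proposition~\ref{square}.

Call a pair $a\neq b$ \emph{primitive} if the middle inequality is strict for all $a'\ne a,b$ in the block. For such a pair, the map
\begin{equation}\label{edge}
x\longmapsto\begin{pmatrix}x_{aa}&f'^{-n_{ab}}x_{ab}\\0&x_{bb}\end{pmatrix}
\end{equation}
is modulo $f'$ a homomorphism onto the block triangular matrices. On the curve it defines an edge, which does not depend on $Q_1$. Any two constituents $a,b$ of a block are joined by primitive pairs: take a path of total weight $n_{ab}$ with the greatest number of steps. So the number $m$ of unordered primitive pairs is positive. If $m=1$, then exactly one block splits, and it splits in two.

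For $y\in A^{N|Q_1|}$, extend the curve to $\Lambda_{Q'}\to A[\varepsilon]$ by sending the new variables to $\varepsilon y$. If this kills $f'$, which is at most one linear condition, then \eqref{edge} shows that $y$ is realizable. So Lemma~\ref{rigid} forces $m=1$. But then \eqref{edge} is a homomorphism modulo $f'^2$, and $f'^2$ maps to zero for every $y$. Thus every $y$ is realizable, contradicting Lemma~\ref{rigid}.
\end{proof}

Let $Q$ be large and let $B$ be a block. By Proposition~\ref{nodivisor}, the divisors of the fractional ideals $e_i\cE_\Lambda e_j$, for $i,j\in B$, form a coboundary. As $\Lambda$ is factorial, after rescaling the basis $\cE_\Lambda$ acts on a free module $H_B$, and it maps onto $\End H_B$ in codimension one. Such a lattice is unique up to a scalar. It therefore carries a perfect symmetric pairing for which $g$ and $g^*$ are adjoint. Put $H_{B,0}=H_B/\fm$.

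\begin{proposition}\label{vanish}
For large $Q$ we have $\Sel(\End H_{B,0})=0$.
\end{proposition}

\begin{proof}
Put $W=\End H_B$. As $H_{B,0}$ is multiplicity free, its $\Gamma$-endomorphisms are spanned by the projectors onto its indecomposable summands. These are fixed by $*$, by Lemma~\ref{units}(ii). So $(W/\fm)^{\Gamma^+}=0$. Also $\chi(W/\fm)=0$.

Consider a curve on which all blocks remain irreducible. The lattices over $\Lambda_{Q\cup Q_1}$ show that every $y$ is realizable, with $m=0$. By Lemma~\ref{rigid}, the module $\cS^*$ of Lemma~\ref{selmer} vanishes at the generic point of the curve. So its support has codimension at least two. With $\nu=\dim\Lambda$, Lemma~\ref{selmer} gives
\[
\dim\Sel(W/\fm^k)=\dim\Sel^*(W/\fm^k)=\dim\cS^*/\fm^k=O(k^{\nu-2}).
\]
On the other hand $\Sel(W/\fm)\otimes\fm^{k-1}/\fm^k$ injects into $\Sel(W/\fm^k)$, and $\dim\fm^{k-1}/\fm^k$ grows like $k^{\nu-1}$. Hence $\Sel(W/\fm)=0$.
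\end{proof}

\begin{proposition}\label{split}
All constituents $r_1,\dots,r_k$ of $r$ are self-dual, and $\Sel(\End r_a)=0$. For large $Q$, each block is a single constituent.
\end{proposition}

\begin{proof}
Suppose that $r=\varrho\oplus\varrho^\vee\oplus1$ as in Lemma~\ref{shape}. By Lemma~\ref{units}, one block $B$ contains $\varrho$ and $\varrho^\vee$. A trivial submodule of $H_{B,0}$ splits off. So, after exchanging $\varrho$ and $\varrho^\vee$ if necessary, $\varrho$ is a submodule of $H_{B,0}$. It is isotropic. Then
\[
W'=\Hom(H_{B,0}/\varrho^\perp,\varrho)\cong\varrho\otimes\varrho
\]
is a $\Gamma^+$-submodule of $\End H_{B,0}$, on which each complex conjugation has a $3$-dimensional space of invariants. At each embedding, the three Hodge--Tate weights of $\varrho$ are nonzero and have sum zero. So $W'$ has four or five negative weights, and $\dim\Sel(W')\ge\chi(W')\ge d>49$. But by Proposition~\ref{vanish}, all of $\Sel(W')$ comes from the invariants of $(\End H_{B,0})/W'$, which has dimension less than $49$. This is a contradiction.

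So all constituents are self-dual, and each $H_{B,0}$ is semisimple, as in Step 4 of Proposition~\ref{square}. Suppose that $H_{B,0}=V\oplus V'$ and that the decomposition lifts modulo $\fm^m$. The obstructions to lifting it modulo $\fm^{m+1}$ are extension classes between $V$ and $V'$ that occur in subquotients of $H_B/\fm^{m+1}$. They are de Rham, and there is no local cohomology at $Q$. So they vanish by Proposition~\ref{vanish}, and $H_B$ decomposes. Since $B$ is a block, $V$ or $V'$ is zero.
\end{proof}

Write $H_a$ for the lattice that deforms $r_a$, and let $Z$ be the image of $T$ in $\Lambda$. It is a complete Noetherian local domain.

\begin{lemma}\label{unram}
For large $Q$, every continuous $\Lambda^\circ$-derivation $T\to Z$ is zero.
\end{lemma}

\begin{proof}
For $a\ne b$, let $\cS_Q$ be the module attached to $\Hom(H_b,H_a)$ by Lemma~\ref{selmer}. For $Q\subset Q'$ we have $\cS_{Q'}\otimes\Lambda_Q=\cS_Q$, so the generic rank is constant for large $Q$. Choose a curve in $\Lambda_Q$ at whose generic point $\cS_Q$ is free. Then every $\cS_{Q'}$ is free at that point. If the rank were positive, there would be an edge that deforms in all new directions, contradicting Lemma~\ref{rigid}. So the rank is zero.

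Now suppose that there is a nonzero derivation. Choose a curve on which it is nonzero and on which all $\Sel(\Hom(V_b,V_a))$ with $a\neq b$ vanish. The groups $\Sel(\End V_a)$ vanish too, by Proposition~\ref{split} and Nakayama's lemma. The derivation gives a homomorphism $T\to A[\varepsilon]$.

By Lemma~\ref{local}, an extension between distinct simple modules of $\cE\otimes_T\cK$ has a Selmer class, so it splits. Thus $\cE\otimes_T\cK[\varepsilon]$ is a product of matrix algebras over $\cK[\varepsilon]$, one for each $V_a$. The resulting deformation of $V_a$ is conjugate self-dual and de Rham, and its inertial eigenvalues at $Q$ are constant. Its class lies in $\Sel(\End V_a)=0$. So the derivation kills all characteristic polynomials, and also their simple roots $\chi_{w,i}(\sigma_w)$. These generate $T$ topologically over $\Lambda^\circ$, a contradiction.
\end{proof}

\subsection{Twisting one constituent}
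So far the family is only known to be automorphic in a formal neighbourhood of $\Pi$. The next lemma extends this to all of $\operatorname{Spec}Z$. It uses the determinant familiar from Tate's description of the different of a complete intersection.

\begin{lemma}\label{classical}
Let $Q$ be large. Let $x:Z\to\cO$ be a local $\cO$-algebra homomorphism that is the augmentation on $\Lambda^\circ$. Suppose that for each $w\in Q$ the $x(\chi_{w,i}(\sigma_w))$ are distinct. Then $x\circ t$ is the trace of $r(\Pi')$ for an automorphic form of level $U$ on $G_0$.
\end{lemma}

\begin{proof}
Choose presentations $T_j=\Lambda^\circ[[X_1,\dots,X_g]]/I_j$. In the limit they give $T=\Lambda^\circ[[X]]/I$. Let $b_i\in Z$ be the image of $X_i$. By Lemma~\ref{unram}, there is $h\in I^g$ whose Jacobian determinant $\mathcal J$ at $X=b$ is nonzero. Choose $h_j\in I_j^g$ tending to $h$. In $Z[[X]]$ write
\[
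h_j(X)-h_j(b)=Y_j(X)\,(X-b),\qquad \beta_j=\det Y_j ,
\]
with $Y_j$ a square matrix. Then $\beta_j\cdot(X_i-b_i)$ lies in the ideal generated by the entries of $h_j(X)$ and $h_j(b)$. The former kill $M_j$, and the latter tend to $0$. Also $\beta_j(b)$ tends to $\mathcal J$.

Consider the completed free $Z$-module
\[
M_Z=\varprojlim_k{\prod}_\fU M_j\otimes_{\Lambda^\circ}Z/\fm_Z^k .
\]
The sequence $(\beta_j)$ defines an endomorphism $\beta$ of $M_Z$ with $(X_i-b_i)\beta=0$. After base change to $\Lambda/\fm^k$, it acts on the summand $\cH^0/\fm^k$ by $\mathcal J$. So $\beta\ne0$, and there is a nonzero $v\in M_Z$ with $X_iv=b_iv$ for all $i$.

Let $\mathfrak b\subset Z$ be the ideal generated by the coordinates of $v$. Then $v\in M_Z\otimes\mathfrak b$. As $Z$ is a domain, $\mathfrak b$ has full support, so there is a nonzero map $\mathfrak b\to\cO$ that is linear over $x$. It sends $v$ to a nonzero vector in $M_Z\otimes_x\cO$ on which $\TT$ acts through $x$. This module is the patched space of level $U_0(Q)$. Since $x(\delta)\ne0$, \eqref{azumaya} produces a nonzero form of level $U$ with the same spherical eigenvalues.
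\end{proof}

\begin{proof}[Proof of Theorem~\ref{orth}]
Suppose that $k\ge2$ in Proposition~\ref{split}. Let $a$ be as in \eqref{class}. We may take $Q$ large and containing a prime $w$ with $\log_w(a/a^c)\in\Z_p^\times$.

Let $h$ be the class number of $F$. For an id\`ele $x$, write $x^h=\alpha u$ with $\alpha\in F^\times$ and $u$ a unit at all finite places. Take the logarithm at $w_j$ of $u/u^c$. The ambiguity is the logarithm of a root of unity of $F$, which tends to $0$. By class field theory we get a homomorphism $\psi:\Gamma\to\Z_p$ with $\psi^c=-\psi$. It is ramified only at $w$ and $w^c$, where inertia has image $h\Z_p$. On an id\`ele that generates the $p$th root of $(a)$, its value generates $(h/p)\Z_p$. After rescaling, $\psi$ is surjective and sends all inertia into $p\Z_p$.

Consider the curve $\Lambda\to L[[s]]$ given by
\[
y_{w,i}\mapsto\psi(\tau_w)\log(1+s)\quad\text{if }(w,i)\in r_1,
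\]
and by $0$ on all other variables. The pullback of $H_1$ and the twist $r_1\otimes(1+s)^\psi$ are conjugate self-dual de Rham deformations of $r_1$ with the same inertial eigenvalues. If they agree modulo $s^m$, their difference modulo $s^{m+1}$ lies in $\Sel(\End r_1)=0$. So they are isomorphic. Likewise the other $H_b$ pull back to constant deformations.

It follows that the curve maps the topological generators of $Z$ into $\cO[[s]]$. We may therefore specialize at $s=\zeta_p-1$. The character $\eta=\zeta_p^{\psi}$ has order $p$ and is everywhere unramified. There are only finitely many such characters of $\Gal_F$, so $\eta$ is one of them. The specialization is the augmentation on $\Lambda^\circ$. The eigenvalues of each Frobenius in $Q$ remain distinct, because their ratios were not roots of unity. By Lemma~\ref{classical},
\[
r(\Pi')\cong(r_1\otimes\eta)\oplus r_2\oplus\dots\oplus r_k
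\]
for some $\Pi'$.

The compatible systems of $\Pi$ and $\Pi'$ agree on $\ker\eta$. At $\lambda_1$ this restriction is irreducible, so the two systems differ by a twist $\eta^i$. Hence $r(\Pi')\cong r\otimes\eta^i$. The $r_b$ remain irreducible and distinct on $\ker\eta$. So $r_1$ gives $\eta^i=\eta$, and $r_2$ gives $\eta^i=1$. This contradiction shows that $k=1$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{general}}\label{pfmain}

By Theorem~\ref{aut}(i) we can treat both theorems together. Let $\{\rho_\lambda\}_\lambda$ be a semisimple regular weakly compatible system that satisfies (a)--(d).

By (b), the component group of the image of $\bG_{\lambda_0}$ in $\mathrm{PGL}_n$ cuts out a totally real field. We replace $K$ by this field. By Theorem~\ref{serre} for $\rho_\lambda\otimes\rho_\lambda^\vee$, the image of every $\bG_\lambda$ in $\mathrm{PGL}_n$ is then connected and semisimple. Moreover, either $\bG_\lambda^\circ=\bG_\lambda^{\der}$ for all $\lambda$, or $\bG_\lambda^\circ=\Gm\bG_\lambda^{\der}$ for all $\lambda$.

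After conjugation, all $\bG^{\der}_{\lambda,\C}$ have the same maximal torus $\bT$, whose weights are distinct. Their root systems $\Phi_\lambda$ are subsystems of full rank of the system $\Psi$ of Proposition~\ref{roots}.

\subsection{The root system $\Psi$}

\begin{lemma}\label{components}
Each component of $\Psi$ is of one of the following kinds.
\begin{enumerate}[\normalfont(1)]
\item $A_m$ with $m\ge2$. It is contained in every $\Phi_\lambda$.
\item $G_2$. The corresponding basic factor at $\lambda_0$ is of type $G_2$.
\item $B_m$ or $BC_m$ with $m\ge1$, with shortest roots $\pm e_1,\dots,\pm e_m$.
\end{enumerate}
In case {\normalfont(3)}, each $\Phi_\lambda$ partitions $\{1,\dots,m\}$ into subsets on which it is the standard system $B_k$, $C_k$ or $D_k$ in the coordinates $e_i$, with $k\ge2$ for $D_k$. A part $C_k$ with $k\ge3$ can occur only if the component corresponds to a basic factor $(\SO_{2m+1},\std)$ at $\lambda_0$.
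\end{lemma}

In the last two sentences $C_1$ and $C_2$ denote the systems that contain the roots $2e_i$.

\begin{proof}
The system $\Phi_{\lambda_0}$ contains the shortest roots of $\Psi$. By (c), this excludes components of type $D_m$ $(m\ge4)$, $E$, $F_4$ and $C_m$ $(m\geq4)$. In a component $C_3$, the system $\Phi_{\lambda_0}$ would be $A_3$. Its basic factor would be self-dual, because the Weyl group of $C_3$ contains $-1$. By \eqref{howe} it would be $(\SO_6,\std)$, which is excluded. In a component $G_2$ the basic factor is self-dual for the same reason, so by \eqref{howe} it is not of type $A_2$. The descriptions of the reduced subsystems of full rank in $A_m$ and $BC_m$ are standard.

In case (3), the basic factors at $\lambda_0$ in the component are symmetric powers for $\SL_2$, spin representations, or standard representations of $\SO_{2m'+1}$ with $m'\ge2$. The weights of their product are invariant under permutations of the $e_i$. A weight of a standard factor has at most one nonzero coordinate. So if a standard factor occurs, it is the only factor.

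Otherwise the weights form a cube $\{-b/2,-b/2+1,\dots,b/2\}^m$. Suppose that $\Phi_\lambda$ has a part $C_k$ with $k\ge3$. By \eqref{howe}, the restriction to it is a sum of trivial and standard representations and, if $k=3$, the $14$-dimensional one. A vertex of the cube forces $k=3$ and $b=2$. But then the weight $(1,1,0)$ is missing.
\end{proof}

\subsection{Auxiliary compatible systems}
Choose $\lambda_1$ above a large prime $\ell_1$ in the set given by Lemma~\ref{larsen}. If one of the factors named in (d) occurs, we also require $\rho_{\lambda_1}$ to be Lie-irreducible. Then $\Phi_{\lambda_1}$ contains the shortest roots of $\Psi$, so its parts are of type $B_k$, and it contains every component $G_2$ by the proof of Lemma~\ref{components}. In all cases, $\Phi_{\lambda_1}$ has no part $C_k$ with $k\ge3$.

To each part of $\Phi_{\lambda_1}$, and to each component $G_2$, attach the irreducible orthogonal representation $\phi$ with the following weights:
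\[
\begin{array}{c|c|c|c|c}
B_k&D_k&C_1&C_2&G_2\\\hline
0,\ \pm e_i&\pm e_i&0,\ \pm2e_1&0,\ \pm e_1\pm e_2&0,\ \text{short roots}
\end{array}
\]
The shortest roots of $\Psi$ lie in $\Phi_{\lambda_0}$, so they are differences of weights of $\C^n$. Hence $\phi$ is a representation of the image of $\bG_{\lambda_1}$ in $\mathrm{PGL}_n$. It defines a special orthogonal representation of $\Gal_K$, which is crystalline above $\ell_1$ with bounded weights.

The difference of two weights of $\phi$ is a nonzero multiple of a root in $\Psi$. Each such root is a difference of weights of $\C^n$. So $\phi$ is regular because $\rho_{\lambda_1}$ is. By Lemma~\ref{larsen} and Theorem~\ref{potaut}, $\phi$ belongs to a compatible system $\{\phi_\lambda\}_\lambda$ that is automorphic over a totally real field. We enlarge $E$ as needed.

Apply Theorem~\ref{serre} to the sum of $\{\rho_\lambda\}_\lambda$ and all the systems $\{\phi_\lambda\}_\lambda$. At $\lambda_1$, a maximal torus of the monodromy group of the sum acts faithfully on the first summand. So the same holds at every $\lambda$, and the identity component maps isomorphically onto $\bG_\lambda^\circ$. We use the resulting identifications of tori from now on. They give the following statement.
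\begin{equation}\label{transfer}
\text{For every $\lambda$, each $\phi_\lambda$ is a representation of $\bG_\lambda^\circ$ with the weights in the table.}
\end{equation}

\begin{proposition}\label{sameroots}
$\Phi_\lambda=\Phi_{\lambda_1}$ for every $\lambda$.
\end{proposition}

\begin{proof}
Apply \eqref{transfer} at $\lambda_0$, where every $e_i$ is a root. The weights of $\phi$ must form unbroken $e_1$-strings. For $D_k$ the string through $e_1$ lacks $0$. For $C_1$ the string through $2e_1$ lacks $e_1$. For $C_2$ the string through $e_1+e_2$ lacks $e_2$. So all parts of $\Phi_{\lambda_1}$ are of type $B_k$.

Each $\phi$ therefore has monodromy group $\SO_{2k+1}$ or $G_2$. By Theorem~\ref{orth}, every $\phi_\lambda$ is Lie-irreducible. By Proposition~\ref{roots}(iii), the image of $\bG_\lambda^{\der}$ under $\phi_\lambda$ is again $\SO_{2k+1}$ or $G_2$. The roots of this quotient are determined by the weights of $\phi$, and they form a component of $\Phi_\lambda$. Thus each component of $\Phi_{\lambda_1}$ of type $B_k$ or $G_2$ is a component of $\Phi_\lambda$. By Lemma~\ref{components}(1), so are the others. The two systems have the same rank, so they are equal.
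\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
By Propositions~\ref{sameroots} and~\ref{roots}(ii), the groups $\bG^{\der}_{\lambda,\C}$ are conjugate. Hence so are the $\bG^\circ_{\lambda,\C}$. This is (i), and (ii) follows from (a). The first half of (iii) follows from Lemma~\ref{larsen}.

For the second half we use \cite[Theorem 1.2]{Hui23}. It states that for almost all $\lambda$, irreducible subrepresentations of type $A$ are residually irreducible, under two conditions. The tame inertia weights above $\ell$ must be bounded, which holds by Fontaine--Laffaille theory. Over a fixed finite extension, inertia away from $\ell$ must act unipotently on the reductions. This holds by Theorem~\ref{aut}(i) or by strict compatibility.
\end{proof}

\subsection{Odd dimension}

\begin{proof}[Proof of Corollary~\ref{odd}]
(1) Let $\rho_{\pi,\lambda_0}$ be Lie-irreducible. We must verify (b) and (c). All basic factors have odd dimension. By \eqref{howe}, they are of type $A$, $B$, $G_2$ or $E_6$, none is $(\SO_6,\std)$, and none is preserved by an outer automorphism.

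A complex conjugation $c$ permutes the basic factors. So $\rho_{\pi,\lambda_0}(c)$ is a tensor product of involutions, one for each orbit. Their traces are integers with product $\pm1$, by Theorem~\ref{aut}(ii). Hence each trace is $\pm1$. An involution that exchanges two factors has trace plus or minus their dimension. So $c$ preserves each factor and acts on it by an inner automorphism. This proves (b). An inner automorphism of $E_6$ of order at most two acts on the $27$-dimensional representation by an involution of trace $\pm27$, $\pm3$ or $\pm5$. So $E_6$ does not occur, which proves (c).

(2) Let $n$ be prime. If $\rho_{\pi,\lambda_0}$ is not Lie-irreducible, it is induced from a de Rham character. The system is then induced from an algebraic Hecke character. Its members are irreducible by regularity, and (i) follows from Theorem~\ref{serre}.

Otherwise there is a single basic factor, and the proof of (1) gives (b) and (c). It also shows that $\bG_{\lambda_0}\subset\Gm\bG_{\lambda_0}^{\der}$. If the factor is of type $A$, condition (d) is empty. If not, then $\bG_{\lambda_0}\subset\Gm\times\SO_n$. So $\rho_{\pi,\lambda_0}\cong\rho_{\pi,\lambda_0}^\vee\otimes\omega^2$ for a de Rham character $\omega$, and $\pi$ is polarized by strong multiplicity one. The projective monodromy groups are connected, so Theorem~\ref{aut}(iii) gives (d). In both cases Theorem~\ref{main} applies.
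\end{proof}

\begin{thebibliography}{AGIKMS24}

\bibitem[AGIKMS24]{AGIKMS24} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin: Local intertwining relations and co-tempered $A$-parameters of classical groups, arXiv:2410.13504.

\bibitem[AHTW26]{AHTW26} L. A'Campo, B. Hevesi, J. A. Thorne, D. Whitmore: Local-global compatibility of automorphic Galois representations over CM fields at $p$, arXiv:2607.11763.

\bibitem[BC09]{BC09} J. Bella\"iche, G. Chenevier: Families of Galois representations and Selmer groups, Ast\'erisque {\bf 324} (2009).

\bibitem[BC11]{BC11} J. Bella\"iche, G. Chenevier: The sign of Galois representations attached to automorphic forms for unitary groups, Compos. Math. {\bf 147} (2011).

\bibitem[BH24]{BH24} G. B\"ockle, C.-Y. Hui: Weak abelian direct summands and irreducibility of Galois representations, arXiv:2404.08954.

\bibitem[BH26]{BH26} G. B\"ockle, C.-Y. Hui: On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems, arXiv:2602.16452.

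\bibitem[BLGGT14]{BLGGT14} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor: Potential automorphy and change of weight, Ann. of Math. {\bf 179} (2014).

\bibitem[Car12]{Car12} A. Caraiani: Local-global compatibility and the action of monodromy on nearby cycles, Duke Math. J. {\bf 161} (2012).

\bibitem[Car14]{Car14} A. Caraiani: Monodromy and local-global compatibility for $l=p$, Algebra Number Theory {\bf 8} (2014).

\bibitem[Che14]{Che14} G. Chenevier: The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in: Automorphic forms and Galois representations, Vol. 1, Cambridge Univ. Press, 2014.

\bibitem[CLH16]{CLH16} A. Caraiani, B. V. Le Hung: On the image of complex conjugation in certain Galois representations, Compos. Math. {\bf 152} (2016).

\bibitem[Dai26]{Dai26} B. Dai: Irreducibility of polarized automorphic Galois representations of type $G_2$, arXiv:2611.39157.

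\bibitem[FW25]{FW25} Z. Feng, D. Whitmore: Irreducibility of polarized automorphic Galois representations in infinitely many dimensions, arXiv:2507.22631.

\bibitem[HD26]{HD26} C. Halleck-Dub\'e: The weighted fundamental lemma for non-split groups, arXiv:2611.26750.

\bibitem[HL24]{HL24} C.-Y. Hui, W. Lee: Monodromy and irreducibility of type $A_1$ automorphic Galois representations, arXiv:2407.12566.

\bibitem[HL25]{HL25} C.-Y. Hui, W. Lee: Rectangular representations and $\lambda$-independence of algebraic monodromy groups, arXiv:2506.21941.

\bibitem[HLTT16]{HLTT16} M. Harris, K.-W. Lan, R. Taylor, J. Thorne: On the rigid cohomology of certain Shimura varieties, Res. Math. Sci. {\bf 3} (2016).

\bibitem[How95]{How95} R. Howe: Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, Israel Math. Conf. Proc. {\bf 8} (1995).

\bibitem[HT01]{HT01} M. Harris, R. Taylor: The geometry and cohomology of some simple Shimura varieties, Ann. of Math. Stud. {\bf 151}, 2001.

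\bibitem[Hui13]{Hui13} C.-Y. Hui: Monodromy of Galois representations and equal-rank subalgebra equivalence, Math. Res. Lett. {\bf 20} (2013).

\bibitem[Hui18]{Hui18} C.-Y. Hui: On the rationality of certain type A Galois representations, Trans. Amer. Math. Soc. {\bf 370} (2018).

\bibitem[Hui23]{Hui23} C.-Y. Hui: Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations, J. Lond. Math. Soc. {\bf 108} (2023).

\bibitem[HY26]{HY26} C.-Y. Hui, J. Yu: Determining representations from type A irreducible formal characters, arXiv:2612.07125.

\bibitem[KMSW14]{KMSW14} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White: Endoscopic classification of representations: inner forms of unitary groups, arXiv:1409.3731.

\bibitem[Lab11]{Lab11} J.-P. Labesse: Changement de base CM et s\'eries discr\`etes, in: On the stabilization of the trace formula, International Press, 2011.

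\bibitem[Lar95]{Lar95} M. Larsen: Maximality of Galois actions for compatible systems, Duke Math. J. {\bf 80} (1995).

\bibitem[Liu07]{Liu07} T. Liu: Torsion $p$-adic Galois representations and a conjecture of Fontaine, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 40} (2007).

\bibitem[LP90]{LP90} M. Larsen, R. Pink: Determining representations from invariant dimensions, Invent. Math. {\bf 102} (1990).

\bibitem[Mok15]{Mok15} C. P. Mok: Endoscopic classification of representations of quasi-split unitary groups, Mem. Amer. Math. Soc. {\bf 235} (2015).

\bibitem[MS81]{MS81} J. S. Milne, K.-y. Shih: The action of complex conjugation on a Shimura variety, Ann. of Math. {\bf 113} (1981).

\bibitem[NT23]{NT23} J. Newton, J. A. Thorne: Adjoint Selmer groups of automorphic Galois representations of unitary type, J. Eur. Math. Soc. {\bf 25} (2023).

\bibitem[Pan22]{Pan22} L. Pan: The Fontaine--Mazur conjecture in the residually reducible case, J. Amer. Math. Soc. {\bf 35} (2022).

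\bibitem[PT15]{PT15} S. Patrikis, R. Taylor: Automorphy and irreducibility of some $\ell$-adic representations, Compos. Math. {\bf 151} (2015).

\bibitem[RSZ20]{RSZ20} M. Rapoport, B. Smithling, W. Zhang: Arithmetic diagonal cycles on unitary Shimura varieties, Compos. Math. {\bf 156} (2020).

\bibitem[Sch15]{Sch15} P. Scholze: On torsion in the cohomology of locally symmetric varieties, Ann. of Math. {\bf 182} (2015).

\bibitem[Ser81]{Ser81} J.-P. Serre: Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981, \OE uvres IV, no. 133.

\bibitem[Sha26]{Sha26} A. Shavali: Irreducibility and monodromy of automorphic Galois representations of $\mathrm{GL}(4)$, arXiv:2603.19768.

\bibitem[Spin26]{Spin26} On algebraic monodromy groups of odd spin and half-spin representations, preprint, arXiv:2612.35208.

\bibitem[Swe20]{Swe20} N. Sweeting: Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory, arXiv:2012.11771.

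\bibitem[Var24]{Var24} I. Varma: Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\neq p$, Forum Math. Sigma {\bf 12} (2024).

\bibitem[WE18]{WE18} C. Wang-Erickson: Algebraic families of Galois representations and moduli spaces, Math. Ann. {\bf 371} (2018).

\bibitem[Wed00]{Wed00} T. Wedhorn: Congruence relations on some Shimura varieties, J. Reine Angew. Math. {\bf 524} (2000).

\bibitem[Yu16]{Yu16} J. Yu: On the dimension datum of a subgroup, Duke Math. J. {\bf 165} (2016).

\end{thebibliography}
\end{document}
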